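\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sal}{Sal}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Moduli of real sextic curves and Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The moduli space of smooth real plane sextics has 64 connected components. We describe the homotopy type of 60 of them by Salvetti complexes, in terms of a root system of type $ADE$ that can be read off from the ovals and the type of the curve. We prove that 55 components are aspherical and that their fundamental groups are semidirect products of an Artin group and a group of symmetries. The description by Salvetti complexes extends to real polarized K3 surfaces of any degree whose real part has a component of genus at least two.
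\end{abstract}

\section{Introduction}

The classification of smooth real plane sextics is the best known solved case of Hilbert's sixteenth problem. Gudkov found that the ovals of such a curve can be arranged in 56 ways. Apart from the empty curve and the nest of three ovals, these arrangements are of the form
\[ \la \alpha\sqcup 1\la\beta\ra\ra, \qquad \alpha,\beta\geq 0, \]
which stands for one oval with $\beta$ empty ovals inside it and $\alpha$ empty ovals outside it. A curve is of type I if its real points disconnect its complex points, and of type II otherwise. Rokhlin \cite{Rokhlin} showed that there are 64 possibilities for the arrangement together with the type. Nikulin \cite{Nikulin} proved that these correspond to the connected components, or \emph{chambers}, of the space of smooth sextics in $\mathbb{P}^{27}(\R)$. Each chamber $\K$ gives a component
\[ \M=\PGL(3,\R)\backslash \K \]
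of the real moduli space. We regard $\M$ as an orbifold. By the homotopy type of a quotient orbifold we always mean that of the Borel construction.

Once the components of a real moduli space have been counted, one wants to know what they look like. For pointed quartics Rieken \cite{Rieken} described them as quotients of real tori of type $E_7$ with the mirrors removed. For cubic surfaces Allcock, Carlson and Toledo \cite{ACT} proved that the components are aspherical and computed their fundamental groups. For sextics Itenberg \cite{Itenberg} determined which permutations of the ovals are induced by loops in a chamber.

The periods of K3 surfaces present $\M$ as a quotient of a product of two hyperbolic polyhedra from which a set of codimension two has been removed. This set corresponds to curves with a pair of complex conjugate singular points. It does not affect connectedness, so it can be disregarded in classification problems, as in \cite{DI,FK,Josi}. It does affect the homotopy type, and it is the subject of this article. We will show that in most cases it behaves like a complexified reflection arrangement.

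To state the result we use Artin groups with signs. Let $(W,S)$ be a Coxeter system with labels $m_{st}\in\{2,3,\infty\}$, where $S$ may be infinite, and attach a sign $\epsilon_{st}=\epsilon_{ts}=\pm1$ to each pair with $m_{st}=3$. The group $A^\epsilon$ has generators $\sigma_s$ for $s\in S$ and relations
\begin{equation}\label{pres}
\sigma_s\sigma_t=\sigma_t\sigma_s \quad (m_{st}=2), \qquad
\sigma_s\sigma_t^{\epsilon_{st}}\sigma_s=\sigma_t^{\epsilon_{st}}\sigma_s\sigma_t^{\epsilon_{st}} \quad (m_{st}=3).
\end{equation}
It is the fundamental group of a \emph{signed Salvetti complex} $Y^\epsilon$, defined in Section \ref{mirrors}, which has one cell of dimension $|T|$ for each subset $T\subseteq S$ that generates a finite group. If all signs are $+1$ then these are the usual Artin group and Salvetti complex of $W$.

\begin{thm}\label{main}
Let $\M$ be one of the 60 components whose curves have the arrangement $\la\alpha\sqcup1\la\beta\ra\ra$ with $(\alpha,\beta)\neq(0,0),(0,1)$, and let $R$ be the root system assigned to it in Table \ref{table}. Then $\M$ is homotopy equivalent to the orbifold quotient of a signed Salvetti complex of dimension at most $\rank R$ by a group $\Sigma$ that fixes its vertex. In particular $\pi_1(\M)\cong A^\epsilon\rtimes\Sigma$. Moreover:
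\begin{enumerate}
\item If $\alpha\geq1$ and $\beta\geq2$ (30 components), then $W$ is the Weyl group of $R$ and $\Sigma$ is finite.
\item If $\alpha=0$ or $\beta=1$ (20 components), then $W$ has one irreducible factor for each irreducible factor of $R$, namely its finite or its affine Weyl group, and $\Sigma$ is virtually abelian.
\item In these 50 cases, and also if $\beta=0$ and $\alpha\geq6$ (5 components), all signs can be taken to be $+1$ and $\M$ is aspherical.
\end{enumerate}
\end{thm}

For example, the component with arrangement $\la1\sqcup1\la2\ra\ra$ has a finite cover that is a classifying space for the braid group on eight strands. The same is true for the component $\la2\sqcup1\la2\ra\ra$ of type I. For $\la2\sqcup1\la2\ra\ra$ of type II one finds instead the product of two braid groups on four strands.

The chamber $\K$ is a principal $\PGL(3,\R)$-bundle over the orbifold $\M$, and $\PGL(3,\R)$ retracts onto $SO(3)$. The homotopy sequence of this bundle gives the following.

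\begin{cor}
For the 55 chambers in part 3 of Theorem \ref{main} we have $\pi_k(\K)\cong\pi_k(S^3)$ for all $k\geq2$, and there is an exact sequence
\[ 1\longrightarrow\Z/2\Z\longrightarrow\pi_1(\K)\longrightarrow A\rtimes\Sigma\longrightarrow1, \]
where $A$ is the Artin group of $W$.
\end{cor}

Our second result holds for K3 surfaces of every degree. A polarization is always ample and primitive.

\begin{thm}\label{mainK3}
Let $X$ be a real polarized K3 surface such that $X(\R)$ has a component of genus at least two. Then its component of the moduli space of real polarized K3 surfaces is homotopy equivalent to the orbifold quotient of a signed Salvetti complex by a group that fixes its vertex. If in addition the total Betti number of $X(\R)$ is at least 18, then this component is aspherical.
\end{thm}

Nine components of the moduli space of sextics are not completely settled here. For the curves that consist of two to six empty ovals we obtain the cell complex and the presentation (\ref{pres}), but we do not prove asphericity. The recent proof of the $K(\pi,1)$ conjecture for all Artin groups \cite{OpenAI}, which we do not use, applies only when the signs can be removed. For the empty curve and the nests of one, two and three ovals we only obtain the model of Proposition \ref{poset}.

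This paper has two parts. Sections 2 to 4 deal with K3 surfaces of arbitrary degree. After recalling the facts we need about Salvetti complexes and periods, we show that the removed set comes from two reflection arrangements, one in each polyhedron, whose mirrors are matched modulo 2. A real component of genus at least two forces one of the two arrangements to be finite. Finite root systems of this kind were found by Alexeev and Nikulin \cite{AN} for K3 surfaces with a holomorphic involution. An adaptation of Salvetti's construction \cite{Salvetti} then proves Theorem \ref{mainK3}. In Section 5 we specialize to sextics and prove Theorem \ref{main}. The table is in Section 6.

\section{Coxeter groups and Salvetti complexes}\label{coxeter}

References for this section are \cite{Vinberg} for reflection groups and \cite{Paris} for Salvetti complexes.

Let $E$ be a lattice of signature $(1,n)$. A \emph{positive cone} of $E$ is one of the two components of $\{y\in E\otimes\R\ ;\ y^2>0\}$. If $v\in E$ has $v^2=-4$ and $v\cdot E\subseteq2\Z$, then the reflection
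\[ s_v(y)=y+\tfrac12(y\cdot v)v \]
preserves $E$. Let $\Delta$ be a set of such vectors that is stable under the group $W$ generated by its reflections. Let $P$ be a nonempty $W$-stable open convex cone inside a positive cone.

The mirrors $v^\perp$ with $v\in\Delta$ are locally finite in $P$ and divide it into convex \emph{facets}. Fix an open facet $D$ and let $v_s$, $s\in S$, be the vectors of $\Delta$ that define its walls and are positive on it. Then $(W,S)$ is a Coxeter system, and $m_{st}$ is $2$, $3$ or $\infty$ according as $v_s\cdot v_t$ is $0$, $2$ or at least $4$.

A subset $T\subseteq S$ is \emph{spherical} if it generates a finite group $W_T$. In that case $D$ has a face $F_T$ with stabilizer $W_T$. This face does lie in $P$, because it contains the average of a point of $D$ over $W_T$. Every facet is $wF_T$ for a unique spherical $T$ and a unique coset $wW_T$. For a facet $F$ we write $\Delta_F$ for the finite root system of all $v\in\Delta$ that vanish on $F$. We write $\St(F)$ for the union of the facets whose closure contains $F$. This set is open and convex.

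\begin{dfn}
The \emph{Salvetti poset} $\Sal(W,S)$ consists of the pairs $(F,\Pi)$, with $F$ a facet and $\Pi$ a system of positive roots in $\Delta_F$. We put $(F,\Pi)\leq(F',\Pi')$ if $F\subseteq\overline{F'}$ and $\Pi'\subseteq\Pi$. The quotient of its geometric realization by $W$ is the \emph{Salvetti complex}.
\end{dfn}

This poset depends only on $(W,S)$. The Salvetti complex has one cell of dimension $|T|$ for every spherical $T$, and its two-skeleton gives the presentation (\ref{pres}) with all signs equal to $+1$. The cells with $T\subseteq S'$ form the Salvetti complex of the subsystem generated by $S'$.

\begin{thm}\label{known}
The Salvetti complex of $(W,S)$ is aspherical in each of the following cases.
\begin{enumerate}
\item $W$ is a finite product of finite and affine Coxeter groups.
\item Every finite subset of $S$ that has no label $\infty$ generates such a product.
\end{enumerate}
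\end{thm}

The finite case is due to Deligne \cite{Deligne} and the affine case to Paolini and Salvetti \cite{PS}. Ellis and Sk\"oldberg \cite{ES} reduce asphericity for finite $S$ to the subsets without a label $\infty$, which gives part 2 for finite $S$. For infinite $S$ it follows because every compact set lies in the subcomplex of a finite subset of $S$.

\section{Real K3 surfaces}

\subsection{Periods}

We recall the description of real moduli from \cite{Nikulin}, Section 3.10; see also \cite{DIK}. Let $X$ be a K3 surface with a real structure $\chi$ and a real polarization $h\in L=H^2(X,\Z)$. The involution $c=\chi^*$ of $L$ satisfies $c(h)=-h$. Put
\[ M=h^\perp\subset L, \qquad M_\pm=\ker(c\mp1)\cap M. \]
Both lattices $M_\pm$ are even and hyperbolic, and $M_+$ is the full invariant lattice of $c$. Up to a real scalar there is a unique nonzero holomorphic two-form $\omega$ with $c(\omega)=\bar\omega$. Its class is $x+iy$, where $x\in M_+\otimes\R$, $y\in M_-\otimes\R$ and $x^2=y^2>0$.

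By the Torelli theorem and the surjectivity of the period map, these pairs $(x,y)$ up to real scalars form a fine moduli space of marked real polarized K3 surfaces, once we remove those that are orthogonal to some $\rho\in M$ with $\rho^2=-2$. Forgetting the marking amounts to dividing by the group $O(L,h,c)$ of isometries that fix $h$ and commute with $c$. The condition $x^2=y^2$ can be achieved by rescaling $y$, so for questions of homotopy we may drop it.

The hyperplanes orthogonal to the $(-2)$-vectors of $M_\pm$ cut the positive cones of $M_\pm$ into open convex cones. Let $P_+\ni x$ and $P_-\ni y$ be the ones that contain the period of $X$, and put
\[ Z=(P_+\times P_-)-\bigcup_{\rho\in M,\ \rho^2=-2}\rho^\perp. \]
The removed set is locally finite of codimension two, so $Z$ is connected. Let $\Gamma$ be the group of all $\gamma\in O(L,h,c)$ such that $\gamma$ or $-\gamma$ preserves $P_+\times P_-$. We let $\gamma$ act on $M$, and thus on $Z$, through this choice of sign. Then the component of the moduli space that contains $X$ is homotopy equivalent to the orbifold $\Gamma\backslash Z$.

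\subsection{Matched mirrors}

\begin{dfn}\label{partners}
Two vectors $u\in M_+$ and $v\in M_-$ are \emph{partners} if $u^2=v^2=-4$, $u\equiv v \bmod 2M$, the hyperplane $u^\perp$ meets $P_+$, and $v^\perp$ meets $P_-$. We write $\Delta_\pm\subset M_\pm$ for the set of vectors that have a partner. The \emph{colour} of such a vector is its class in $M/2M$.
\end{dfn}

The group $\Gamma$ preserves $\Delta_+$, $\Delta_-$ and the relation of being partners.

\begin{lem}\label{pairs}
The space $Z$ is the complement in $P_+\times P_-$ of the sets $u^\perp\times v^\perp$, where $u$ and $v$ are partners. For partners $u,v$ we have $u\cdot M_+\subseteq2\Z$ and $v\cdot M_-\subseteq2\Z$, and $\Gamma$ contains an element $s_us_v$ that acts as $s_u$ on $M_+$ and as $s_v$ on $M_-$. If $u',v'$ is a second pair of partners then
\begin{equation}\label{congr}
u\cdot u'\equiv v\cdot v' \mod 4.
\end{equation}
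\end{lem}

\begin{proof}
Suppose that $\rho^2=-2$ and that $\rho^\perp$ contains $(x,y)\in P_+\times P_-$. Then $\rho$ and $c\rho$ lie in the negative definite space $\{x,y\}^\perp$. If $c\rho=\pm\rho$ then $\rho$ is a $(-2)$-vector of $M_+$ or $M_-$. If $\rho\cdot c\rho=\pm1$ then the same holds for $\rho\pm c\rho$. Both contradict the definition of $P_\pm$. Hence $\rho\cdot c\rho=0$, and $u=\rho+c\rho$ and $v=\rho-c\rho$ are partners. Conversely, partners $u,v$ give the $(-2)$-vector $\rho=(u+v)/2$ of $M$.

For $m\in M_+$ we have $u\cdot m=2\rho\cdot m$, and similarly for $v$. The product $s_us_v$ equals the product of the reflections in $\rho$ and $c\rho$, so it lies in $O(L,h,c)$. It fixes a point of $P_+\times P_-$ and therefore preserves this product. Finally $u\cdot u'+v\cdot v'=4\rho\cdot\rho'$, and both terms on the left are even.
\end{proof}

\begin{lem}\label{colours}
Two vectors of $\Delta_+$, or of $\Delta_-$, that span a negative definite plane have different colours.
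\end{lem}

\begin{proof}
Suppose that $u,u'\in\Delta_+$ span such a plane and have the same colour. The vectors $(u\pm u')/2$ lie in $M_+$. Their squares are even and negative with sum $-4$, so both squares are $-2$ and $u\cdot u'=0$. Choose $x\in P_+$ orthogonal to $u'$. Then $x+s_u(x)$ lies in $P_+$ and is orthogonal to $u$ and $u'$, and hence to the $(-2)$-vector $(u+u')/2$. This is impossible. The proof for $\Delta_-$ is the same.
\end{proof}

\subsection{The class of a real component}

The form $\omega$ restricts to an area form on $X(\R)$. So every component of $X(\R)$ is oriented, and its class $f\in M_+$ satisfies $f\cdot x>0$. For a component of genus $g$ we have $f^2=2g-2$. Different components have orthogonal classes and $M_+$ is hyperbolic. Therefore, if one component has genus at least two, all the others are spheres.

\begin{lem}\label{class}
Suppose that exactly one component of $X(\R)$ is not a sphere, and let $f$ be its class. Then $\Gamma$ fixes $f$, and $\Delta_+\subset f^\perp$. If $X(\R)$ is disconnected then $f\cdot m$ is odd for some $m\in M_+$.
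\end{lem}

\begin{proof}
The marked real surfaces with a chosen form $\omega$ form a differentiably locally trivial family over the connected space $Z$. So the class $f$ is the same at all points of $Z$. Changing the marking by $\gamma\in\Gamma$, and the sign of $\omega$ if necessary, moves the period $z$ to $\gamma z$ and the class $f$ to $\gamma f$. Hence $\gamma f=f$. For $\gamma=s_us_v$ this says that $u\cdot f=0$.

For the last statement, join the given component to another one by an arc that is normal to $X(\R)$ at its endpoints and misses $X(\R)$ elsewhere. The arc and its conjugate form a loop whose orientation is reversed by $\chi$. This loop bounds a singular disc $B$. We can arrange that $B$ is half of a normal disc near each endpoint and is transverse to $X(\R)$ elsewhere. Then $B+\chi(B)$ is an invariant cycle. It meets the given component transversally at one endpoint of the arc, and its other intersections with that component come in pairs.
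\end{proof}

\section{The complement of the mirrors}\label{mirrors}

\subsection{A combinatorial model}

We apply Section \ref{coxeter} to $\Delta=\Delta_-$ and $P=P_-$, and keep the notation $W$, $S$, $D$ and $v_s$ introduced there. For a facet $F$ of $P_-$ let $R_F\subseteq\Delta_+$ be the set of partners of the vectors in $\Delta_F$. An \emph{$F$-chamber} is a component of the complement in $P_+$ of the mirrors of $R_F$.

Let $\cS$ be the set of pairs $(F,C)$ with $C$ an $F$-chamber. We order it by putting $(F,C)\leq(F',C')$ if $F\subseteq\overline{F'}$ and $C\subseteq C'$.

\begin{prop}\label{poset}
For every real polarized K3 surface, the orbifold $\Gamma\backslash Z$ is homotopy equivalent to the orbifold quotient $\Gamma\backslash|\cS|$ of the geometric realization of $\cS$.
\end{prop}

\begin{proof}
Give $\cS$ the topology whose open sets are the upward closed subsets. Let $p:Z\to\cS$ send $(x,y)$ to the facet $F$ that contains $y$, together with the $F$-chamber that contains $x$. This is well defined by Lemma \ref{pairs}.

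Fix $(F,C)\in\cS$. A point $y\in\St(F)$ lies in a facet $F'$ with $R_{F'}\subseteq R_F$, so there is a unique $F'$-chamber $C_y$ that contains $C$. The preimage of the smallest open neighbourhood of $(F,C)$ is
\[ U=\{(x,y)\ ;\ y\in\St(F),\ x\in C_y\}. \]
This set is open, because $C_y\subseteq C_{y'}$ for all $y'$ near $y$. Choose $x_0\in C$. Every $C_y$ is convex and contains $x_0$, so the linear homotopy in $x$ retracts $U$ onto the convex set $\{x_0\}\times\St(F)$. Hence $p$ is continuous and $U$ is contractible.

By McCord \cite{McCord}, Theorems 6 and 2, both $p$ and the natural map $|\cS|\to\cS$ are weak homotopy equivalences. They are $\Gamma$-equivariant, so they induce weak equivalences of the Borel constructions.
\end{proof}

\subsection{The signed Salvetti complex}

For the rest of this section we assume that $X(\R)$ has a component of genus at least two. Its class $f$ has $f^2>0$, so by Lemma \ref{class} the set $\Delta_+$ lies in the negative definite lattice $f^\perp\cap M_+$. It is stable under its own reflections. It is therefore a finite root system of type $ADE$, scaled so that the roots have square $-4$. We denote it by $R$.

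By Lemma \ref{colours} the positive roots of $R$ have different colours. So every $v\in\Delta_-$ has exactly two partners $\pm u$. Choose a partner $u_s$ for each simple root $v_s$.

\begin{lem}\label{group}
If $m_{st}=2$ then $u_s\cdot u_t=0$, and if $m_{st}=3$ then $u_s\cdot u_t=\pm2$. The elements $s_us_v$ generate a normal subgroup of $\Gamma$ that maps isomorphically onto $W$. We have $\Gamma=W\rtimes\Sigma$, where $\Sigma$ is the stabilizer of $D$.
\end{lem}

\begin{proof}
If $m_{st}$ is $2$ or $3$ then $v_s$ and $v_t$ have different colours by Lemma \ref{colours}. So $u_s\neq\pm u_t$ and $|u_s\cdot u_t|\leq2$, and the first statement follows from (\ref{congr}).

Consequently the elements $s_{u_s}s_{v_s}$ satisfy the Coxeter relations of $W$. The group they generate maps onto $W$ by restriction to $M_-$, so it is isomorphic to $W$. It contains every $s_us_v$, because $v$ is $W$-equivalent to a simple root and determines $u$ up to sign. It is normal because $\Gamma$ permutes the pairs of partners. Finally, $W$ acts simply transitively on the open facets.
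\end{proof}

For $m_{st}=3$ we define $\epsilon_{st}=\frac12u_s\cdot u_t$. Replacing $u_s$ by $-u_s$ changes the signs on all edges at $s$. So the signs can be removed on any subgraph of the Coxeter graph that is a forest, and in particular on any spherical subset.

\begin{dfn}
The \emph{signed Salvetti complex} is the quotient $Y^\epsilon=W\backslash|\cS|$.
\end{dfn}

\begin{thm}\label{salvetti}
The space $Y^\epsilon$ is a CW complex with one cell of dimension $|T|$ for each spherical $T\subseteq S$. Its dimension is at most $\rank R$ and its fundamental group is $A^\epsilon$. If all signs are $+1$ then it is the Salvetti complex of $(W,S)$. The orbifold $\Gamma\backslash Z$ is homotopy equivalent to $\Sigma\backslash Y^\epsilon$, and its fundamental group is $A^\epsilon\rtimes\Sigma$.
\end{thm}

\begin{proof}
First suppose that all signs are $+1$. For spherical $T$ the families $(v_t)_{t\in T}$ and $(u_t)_{t\in T}$ then have the same Gram matrix. So $v_t\mapsto u_t$ extends to a $W_T$-equivariant isomorphism of root systems $\phi_T:\Delta_{F_T}\to R_{F_T}$. For $F=wF_T$ we define
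\[ \phi_F=w\phi_Tw^{-1}:\Delta_F\longrightarrow R_F. \]
This depends only on the coset $wW_T$. If $F\subseteq\overline{F'}$ then $F'=w'F_{T'}$ with $T'\subseteq T$ and $w'\in wW_T$, so $\phi_F$ restricts to $\phi_{F'}$.

The cone $P_+$ is convex and stable under the finite Weyl group of $R$, so it contains a point that lies on all mirrors of $R$. The $F$-chambers therefore correspond bijectively to the positive systems of $R_F$, and through $\phi_F$ to those of $\Delta_F$. Inclusion of chambers corresponds to reverse inclusion of positive systems. We obtain a $W$-equivariant isomorphism $\cS\cong\Sal(W,S)$.

Now let the signs be arbitrary. The same argument applies to any $S'\subseteq S$ on which the signs are $+1$. It identifies $\Sal(W_{S'},S')$ with the part of $\cS$ that lies over the facets $wF_T$ with $w\in W_{S'}$ and $T\subseteq S'$. After changing the signs of some $u_t$ we can take for $S'$ any spherical subset $T$. It follows that the elements $\geq(F_T,C)$ span a cell of dimension $|T|$, as they do in the Salvetti poset. It also follows that $W$ permutes the cells of type $T$ simply transitively. The vectors $u_t$ with $t\in T$ are linearly independent, so $|T|\leq\rank R$.

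There are two one-cells that join the vertices $(D,P_+)$ and $(sD,P_+)$, one for each sign of $u_s\cdot x$, and $s$ exchanges them. Let $\sigma_s$ be the loop in $Y^\epsilon$ given by the cell with $u_s\cdot x>0$, oriented from $D$ to $sD$. Replacing $u_s$ by $-u_s$ replaces $\sigma_s$ by its inverse. By the first part of the proof, the two-cell of type $\{s,t\}$ gives the usual Artin relation when $m_{st}=2$ or $\epsilon_{st}=+1$. When $\epsilon_{st}=-1$ it gives this relation with $\sigma_t$ inverted. These are the relations (\ref{pres}).

Since $W$ acts freely on $|\cS|$, Proposition \ref{poset} and Lemma \ref{group} show that $\Gamma\backslash Z$ is homotopy equivalent to $\Sigma\backslash Y^\epsilon$. The group $\Sigma$ fixes the vertex of $Y^\epsilon$, which gives the semidirect product.
\end{proof}

The group $\Sigma$ permutes the one-cells, so it acts on $A^\epsilon$ by permuting the generators and possibly inverting them. The orbifold $\Sigma\backslash Y^\epsilon$ is aspherical if and only if $Y^\epsilon$ is.

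\begin{prop}\label{small}
If all irreducible factors of $R$ are of type $A_1$ or $A_2$, then all signs can be taken to be $+1$ and $Y^\epsilon$ is aspherical.
\end{prop}

\begin{proof}
In each factor $A_2$ choose three roots with sum zero. Any two of them have product $2$, and every root of this factor is one of them up to sign. If we choose the $u_s$ from these triples then all signs are $+1$.

Consider a subset of $S$ without a label $\infty$. Its roots have different colours by Lemma \ref{colours}, and two of them are joined exactly when their partners lie in the same factor of $R$. So its Coxeter graph is a disjoint union of graphs $A_1$, $A_2$ and $\tilde A_2$. Now apply part 2 of Theorem \ref{known}.
\end{proof}

\subsection{Proof of Theorem \ref{mainK3}}

We recall some facts from \cite{Nikulin}. An even lattice $N$ has a discriminant group $A_N=N^*/N$ with a quadratic form $q:A_N\to\mathbb{Q}/2\Z$. For $N=M_+$ this group is isomorphic to $(\Z/2\Z)^a$. One puts $r=\rank N$, and $\delta=0$ if $q$ takes only integer values and $\delta=1$ otherwise. The triple $(r,a,\delta)$ determines $N$, and $a$ is even if $\delta=0$. If $X(\R)$ consists of a surface of genus $g$ and $k$ spheres, then
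\begin{equation}\label{gk}
r=11-g+k, \qquad a=11-g-k.
\end{equation}
In particular the total Betti number of $X(\R)$ is $24-2a$.

The first statement of Theorem \ref{mainK3} is Theorem \ref{salvetti}. For the second we have $a\leq3$. The colour of $u\in R$ is determined by the class of $u/2$ in $A_N$, on which $q$ takes the value $1$. The elements on which $q$ is an integer form a subgroup, which has order at most four. So $R$ has at most three positive roots and Proposition \ref{small} applies. \qed

\section{The components of the moduli space of sextics}

\subsection{The two real double planes}

The polarized K3 surfaces of degree two are the double covers of $\mathbb{P}^2$ branched along a smooth sextic. Let $\tau$ be the deck transformation. Complex conjugation of $\mathbb{P}^2$ has two lifts, which differ by $\tau$. Since $\tau$ acts on $M$ as $-1$, passing from one lift to the other exchanges $M_+$ and $M_-$.

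The real parts of the two lifts lie over the two halves into which the curve divides $\mathbb{P}^2(\R)$. For a nonempty curve exactly one half is nonorientable, so either lift can be chosen consistently over a whole chamber. With either choice, $\M$ is the corresponding component of the moduli space of real K3 surfaces with the generic automorphism $\tau$ divided out. The element $\tau\in\Gamma$ acts trivially on $Z$ and lies in $\Sigma$. From now on we replace $\Gamma$ and $\Sigma$ by their quotients by $\tau$. Then $\Gamma$ acts faithfully on $M$, and $\M$ is homotopy equivalent to $\Gamma\backslash Z$.

Consider a curve with arrangement $\la\alpha\sqcup1\la\beta\ra\ra$. Let $N$ be the invariant lattice of the lift over the nonorientable half, and $N'$ that of the other lift. From Euler characteristics and (\ref{gk}) we find the following.
\[
\begin{array}{llll}
\toprule
\text{lattice} & \text{real part} & r & a\\
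\midrule
N & \text{genus } \alpha+1 \text{ and } \beta \text{ spheres} & 10-\alpha+\beta & 10-\alpha-\beta\\
N' & \text{genus } \beta \text{ and } \alpha \text{ spheres} & 11+\alpha-\beta & 11-\alpha-\beta\\
\bottomrule
\end{array}
\]
The curve is of type I if and only if $N$ has $\delta=0$; see \cite{Nikulin}, Section 3.10.

We now assume that $(\alpha,\beta)\neq(0,0),(0,1)$. If $\alpha\geq1$ we choose the lift with $M_+=N$. If $\alpha=0$ we choose the lift with $M_+=N'$. In both cases the real part has a component of genus at least two, so Section \ref{mirrors} applies. It remains to compute $R$ and $W$.

\subsection{The root system}

From now on $r$, $a$ and $\delta$ are the invariants of $N$. The discriminant groups of $M$, $N$ and $N'$ have orders $2$, $2^a$ and $2^{a+1}$. Hence $M/(N\oplus N')$ has order $2^a$. It is therefore the graph of an injection $j:A_N\to A_{N'}$ that changes the sign of the quadratic form. Vectors $w\in N$ and $w'\in N'$ are congruent modulo $2M$ if and only if $w/2\in N^*$, $w'/2\in N'^*$ and $j(w/2)=w'/2$. We can thus regard colours as elements of
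\[ Q=\{\kappa\in A_N\ ;\ q(\kappa)=1\}. \]

Write $b$ for the $\mathbb{Q}/\Z$-valued bilinear form of a discriminant group. The \emph{characteristic element} $\kappa_0$ is defined by $b(\kappa_0,\kappa)=q(\kappa)\bmod\Z$ for all $\kappa$. The orthogonal complement of $j(A_N)$ in $A_{N'}$ is nondegenerate of order two. So $N'$ has $\delta=1$, and its characteristic element does not lie in $j(A_N)$.

We write $U$ for the hyperbolic plane, $I_{1,n}$ for the odd unimodular lattice with orthogonal basis $e_0,\ldots,e_n$, and $E(2)$ for the lattice $E$ with its form doubled.

\begin{lem}\label{represent}
Let $E$ be $N$ or $N'$, and let $\kappa\in A_E$ satisfy $q(\kappa)=1$. Then $\kappa$ is represented by a vector of $E^*$ of square $-1$, except when $E\cong I_{1,7}(2)$ and $\kappa$ is characteristic. In that case it is not.
\end{lem}

\begin{proof}
By Nikulin's classification, $E$ is of the form $U\oplus K$, or it is one of $U(2)$, $U(2)\oplus D_4$ and $I_{1,n}(2)$ with $n\leq8$. Let $e,e'$ be the standard basis of $U$ or $U(2)$.

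If $E=U\oplus K$ we represent $\kappa$ by $w\in K^*$. Then $w^2$ is odd, and $w+e+me'$ has square $-1$ for a suitable integer $m$. If $E=U(2)$ the only class is $(e-e')/2$. If $E=U(2)\oplus D_4$ there are nine further classes $d$, $d+e/2$ and $d+e'/2$, where $d\in D_4^*$ has square $-1$.

If $E=I_{1,n}(2)$ we must represent each class in $I_{1,n}/2I_{1,n}$ of square $2$ modulo $4$ by a vector of square $-2$. Such a class is a sum of two or six of $e_1,\ldots,e_n$, or the sum of $e_0$ and three or seven of them. Up to permutations these classes are represented by
\[ e_1-e_2,\qquad 2e_0-\sum_{i=1}^6e_i,\qquad e_0-\sum_{i=1}^3e_i,\qquad 3e_0-\sum_{i=1}^7e_i-2e_8. \]
The last vector is available only for $n=8$. For $n=7$ the last class is characteristic, and all its vectors have square $2$ modulo $8$.
\end{proof}

\begin{prop}\label{roots}
The colours give a bijection from the positive roots of $R$ to $Q$, except that for $(\alpha,\beta)=(2,0)$ the characteristic element is omitted. Two different positive roots are orthogonal if and only if their colours are orthogonal for $b$. The type of $R$ is the one given in Table \ref{table}.
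\end{prop}

\begin{proof}
The map is injective by Lemma \ref{colours}. The statement on orthogonality holds because different positive roots have product $0$ or $\pm2$.

We have $N\cong I_{1,7}(2)$ exactly when $(\alpha,\beta)=(2,0)$. In that case the characteristic element lies in $Q$, and it is not a colour by Lemma \ref{represent}. For every other $\kappa\in Q$ the lemma gives $(-4)$-vectors $w\in N$ and $w'\in N'$ whose halves represent $\kappa$ and $j(\kappa)$. Here we use that $j(\kappa)$ is not characteristic.

A $(-4)$-vector is not proportional to a $(-2)$-vector. So $w^\perp$ meets one of the open cones cut out by the $(-2)$-vectors of $N$. The reflections in these vectors permute the cones in a positive cone transitively, and they act trivially on $A_N$. We can therefore move $w$, without changing the class of $w/2$, so that $w^\perp$ meets the cone that contains the period. We do the same for $w'$. Then $w$ and $w'$ are partners of colour $\kappa$.

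It remains to identify $R$ from the graph on $Q$ in which non-orthogonal elements are joined. This graph determines $R$. Indeed, an irreducible system of rank $n$ and Coxeter number $\eta$ gives a connected graph with $n\eta/2$ vertices of valency $2\eta-4$. The form $q$ is determined by $a$, $\delta$ and the signature $2-r\equiv\alpha-\beta$ modulo $8$. Changing its sign does not change the graph.

For curves of type II we may therefore take
\[ q=\la\tfrac12\ra^{p}\oplus\la-\tfrac12\ra^{m}, \qquad p+m=a, \quad p-m\equiv\pm(\alpha-\beta) \bmod 8. \]
The table lists a choice of $(p,m)$ for each case. An element of weights $(i,i')$ in the two summands lies in $Q$ if and only if $i-i'\equiv2\bmod4$. Two elements are joined if their supports meet in an odd number of places.
\begin{itemize}
\item For $p=1$ and $m=1,\ldots,8$ the four kinds of classes in the proof of Lemma \ref{represent} give $\emptyset$, $A_1$, $A_2A_1$, $A_4$, $D_5$, $E_6$, $E_7A_1$ and $E_8$. For $m=7$ the factor $A_1$ is the characteristic element.
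\item For $p=0$ we have the vectors of weight two and six. They give $A_{m-1}$ for $m\leq5$, and $A_5A_1$, $A_7$ and $D_8$ for $m=6,7,8$.
\item For $(p,m)=(2,2)$, $(2,3)$ and $(3,3)$ the graph has two components, one with weights $(2,0),(1,3)$ and one with weights $(0,2),(3,1)$. Each has $1$, $3$ and $6$ vertices respectively. This gives $A_1^2$, $A_2^2$ and $A_3^2$.
\end{itemize}

For curves of type I the form $q$ is a nondegenerate quadratic form over $\mathbb{F}_2$. Its Arf invariant is $0$ or $1$ according as $\alpha-\beta\equiv0$ or $4$ modulo $8$. For $a=0$ the set $Q$ is empty. For $a=2,4,6$ and Arf invariant $0$ it has $1$, $6$ and $28$ elements and gives $A_1$, $A_2^2$ and $A_7$. For Arf invariant $1$ it has $3$, $10$ and $36$ elements and gives $A_2$, $A_4$ and $E_6$. To see this in the last five cases, reduce the root lattice modulo $2$, and for $A_7$ divide by the radical. The positive roots then map bijectively onto $Q$.
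\end{proof}

\subsection{The Coxeter group}

Lemma \ref{class} can also be applied to the other lift of complex conjugation, whose invariant lattice is $M_-$. If its real part has a component of positive genus $g'$, we obtain a nonzero class $f'\in M_-$ that is fixed by $\Gamma$, with
\[ f'^2=2g'-2, \qquad \Delta_-\subset f'^\perp. \]

\begin{prop}\label{finite}
If $\alpha\geq1$ and $\beta\geq2$, then $W$ is the Weyl group of $R$, all signs can be taken to be $+1$, and $\Sigma$ is finite.
\end{prop}

\begin{proof}
Here $g'=\beta\geq2$, so $\Delta_-$ is a finite root system. By Lemma \ref{colours} and (\ref{congr}), its positive roots correspond bijectively to those of $R$ and orthogonality is preserved. So it has the same type as $R$. Its Coxeter graph is a forest, so the signs can be removed. The group $\Gamma$ fixes a vector of positive square in each of the hyperbolic lattices $M_\pm$, and is therefore finite.
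\end{proof}

\begin{prop}\label{affine}
If $\alpha=0$ or $\beta=1$, then the irreducible factors of $W$ correspond to those of $R$, and each is the finite or the affine Weyl group of its factor. All signs can be taken to be $+1$, and $\Sigma$ is virtually abelian.
\end{prop}

\begin{proof}
The real part of the other lift consists of a torus and at least one sphere. So $f'^2=0$. The lattice $f'^\perp\cap M_-$ is negative semidefinite, and its radical is generated by a primitive vector $e$ of which $f'$ is a multiple. By Lemma \ref{class} some vector of $M_-$ has odd product with $e$.

Suppose that $v,v'\in\Delta_-$ satisfy $v-v'=ne$. Both have even product with all of $M_-$, so $n$ is even and $v,v'$ have the same colour. Two vectors of $\Delta_-$ that are not equal up to sign modulo $e$ span a negative definite plane, and have different colours by Lemma \ref{colours}. Together with (\ref{congr}) this shows that the image of $\Delta_-$ modulo $e$ is a finite root system of the same type as $R$.

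The Gram matrix of the $v_s$ is negative semidefinite. So every component of the Coxeter graph is a finite or an affine diagram of type $ADE$. These components correspond to the irreducible factors of the image of $\Delta_-$, and have the same types. This proves the first statement.

The only components that contain a cycle of edges with label $3$ are those of type $\tilde A_n$ with $n\geq2$. Let $v_0,\ldots,v_n$ be the simple roots of such a component, in cyclic order. Choose $u_1,\ldots,u_n$ so that the signs along this path are $+1$. Then $u_1+\cdots+u_n$ is a partner of $v_1+\cdots+v_n$. The vector $v_0+\cdots+v_n$ is isotropic and hence a multiple of $e$. So $v_0$ has the same colour as $v_1+\cdots+v_n$, and we may take
\[ u_0=-(u_1+\cdots+u_n). \]
Then $u_0\cdot u_1=u_0\cdot u_n=2$, so all signs on the cycle are $+1$.

Finally $\Gamma$ fixes a vector of positive square in $M_+$ and an isotropic vector in $M_-$. So it acts on $M_+$ through a finite group, and on a horosphere of $M_-$ as a discrete group of Euclidean motions. It is therefore virtually abelian.
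\end{proof}

\subsection{Proof of Theorem \ref{main}}

The description by a signed Salvetti complex is Theorem \ref{salvetti}, and the root system $R$ is given by Proposition \ref{roots}. Parts 1 and 2 are Propositions \ref{finite} and \ref{affine}. In those cases the signs are $+1$, and the Salvetti complex is aspherical by part 1 of Theorem \ref{known}.

If $\beta=0$ and $\alpha\geq6$, then Table \ref{table} shows that $R$ is $A_2A_1$, $A_1$ or empty, so Proposition \ref{small} applies. The numbers of components in each case are read off from the table. \qed

\section{Table}

The table lists the 60 components of Theorem \ref{main}, following the classification in \cite{Rokhlin,Nikulin}. The number of ovals is $\alpha+\beta+1=11-a$. The pair $(p,m)$ is the one used in the proof of Proposition \ref{roots}.

\begin{table}[h!]
\[
\begin{array}{cclcl}
\toprule
\text{ovals} & \text{type} & (\alpha,\beta) & (p,m) & R\\
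\midrule
11 & \text{I} & (9,1),(5,5),(1,9) & & \emptyset\\
10 & \text{II} & (9,0),(8,1),(5,4),(4,5),(1,8),(0,9) & (0,1) & \emptyset\\
\midrule
9 & \text{I} & (8,0),(4,4),(0,8) & & A_1\\
 & \text{I} & (6,2),(2,6) & & A_2\\
 & \text{II} & (8,0),(4,4),(0,8) & (1,1) & \emptyset\\
 & \text{II} & (7,1),(5,3),(3,5),(1,7) & (0,2) & A_1\\
\midrule
8 & \text{II} & (7,0),(4,3),(3,4),(0,7) & (1,2) & A_1\\
 & \text{II} & (6,1),(5,2),(2,5),(1,6) & (0,3) & A_2\\
\midrule
7 & \text{I} & (3,3) & & A_2^2\\
 & \text{I} & (5,1),(1,5) & & A_4\\
 & \text{II} & (3,3) & (2,2) & A_1^2\\
 & \text{II} & (6,0),(4,2),(2,4),(0,6) & (1,3) & A_2A_1\\
 & \text{II} & (5,1),(1,5) & (0,4) & A_3\\
\midrule
6 & \text{II} & (3,2),(2,3) & (2,3) & A_2^2\\
 & \text{II} & (5,0),(4,1),(1,4),(0,5) & (1,4) & A_4\\
\midrule
5 & \text{I} & (2,2) & & A_7\\
 & \text{I} & (0,4) & & E_6\\
 & \text{II} & (2,2) & (3,3) & A_3^2\\
 & \text{II} & (3,1),(1,3) & (0,6) & A_5A_1\\
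 & \text{II} & (4,0),(0,4) & (1,5) & D_5\\
\midrule
4 & \text{II} & (2,1),(1,2) & (0,7) & A_7\\
 & \text{II} & (3,0),(0,3) & (1,6) & E_6\\
\midrule
3 & \text{II} & (1,1) & (0,8) & D_8\\
 & \text{II} & (0,2) & (1,7) & E_7A_1\\
 & \text{II} & (2,0) & (1,7) & E_7\\
\midrule
2 & \text{II} & (1,0) & (1,8) & E_8\\
\bottomrule
\end{array}
\]
\caption{The root system of the component with arrangement $\la\alpha\sqcup1\la\beta\ra\ra$.}
\label{table}
\end{table}

\clearpage

\end{document}
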